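# Mekler's construction in every nilpotency class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the transfer theorem for Mekler groups from class 2 to every nilpotency class $c$, in prime exponent $p>c$ and in the torsion-free case. We replace the ban on triangles and squares by a chain condition that is necessary for stability. We also transfer a wider family of dividing lines, including NSOP and every NSOP$_n$. Finally, we show that the transfer of indiscernible collapse needs a hypothesis on the index structure, even in class 2.

## 1. Results

### Previous work

Call a graph $\Gamma$ *separated* if for all distinct $a,b$ some $v\notin\{a,b\}$ is adjacent to $a$ and not to $b$. An infinite graph is *nice* if it is separated and has no triangles or squares. For an odd prime $p$, Mekler's group $M(\Gamma)$ is the group of class 2 and exponent $p$ generated freely by the vertices, subject to adjacent vertices commuting.

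For nice graphs, the construction is known to preserve:

- $\lambda$-stability [Me] and simplicity (Baudisch–Pentzel, see [Ba2]);
- NIP$_k$ and NTP$_2$ [CH];
- NTP$_1$ [Ah], NATP [AKL], NCTP and NBTP [AK].

The most general statement is Theorem A of Boissonneau, Papadopoulos and Touchard [BPT]. It asserts that, for a Ramsey structure $\mathcal I$ with reduct $\mathcal J$, the group $M(\Gamma)$ collapses $\mathcal I$-indiscernibles (respectively, collapses them to $\mathcal J$) if and only if $\Gamma$ does. They deduce the preservation of NFOP$_k$, and they ask whether the construction can be adapted to higher nilpotency class.

In higher class I know only of results on particular groups, notably the free ones [Ba1] and the generic ones [EMRS]. For other constructions, Ramsey [Ra] transfers SOP$_n$ from graphs to PAC fields, and Kim [Ki] proves uniform preservation theorems.

### Definitions

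Fix $c\ge2$ and a field $K$ of characteristic $0$ or greater than $c$. Write $a\sim b$ if the vertices $a,b$ are equal or adjacent.

Let $L_c(\Gamma,K)$ be the Lie $K$-algebra of class at most $c$ generated freely by the vertices, subject to $[a,b]=0$ for $a\sim b$. Let $G_c(\Gamma,K)$ be the same set with the Baker–Campbell–Hausdorff product, regarded as a **pure group**. By the Lazard correspondence [La], $G_c(\Gamma,\mathbb F_p)$ is the group of class at most $c$ and exponent $p$ generated freely by the vertices, subject to adjacent vertices commuting. Thus $G_2(\Gamma,\mathbb F_p)=M(\Gamma)$. In characteristic $0$ the group is torsion-free.

A *semi-ladder* of length $\ell$ consists of vertices $a_1,\dots,a_\ell,b_1,\dots,b_\ell$ with $a_i\sim b_j$ for $i<j$ and $a_j\not\sim b_j$ for all $j$. The graph is *semi-ladder-free* if these lengths are bounded. A semi-ladder of length $3s$ contains a subgraph $K_{s,s}$, so nice graphs are semi-ladder-free. So are some graphs with infinite cliques, such as the line graph of an infinite complete graph.

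Model-theoretic properties always refer to complete theories.

A *pattern* is a pair $(A,\Sigma)$, where $A$ is a structure in a finite relational language and $\Sigma$ is a universal sentence of that language without equality. A theory *realises* the pattern if, in some model, a structure definable with parameters satisfies $\Sigma$ and receives a homomorphism from $A$. The pattern is *$\sigma$-indivisible* if, whenever $A$ is an increasing union of subsets $A_0\subseteq A_1\subseteq\cdots$, some $A_n$ receives a homomorphism from every finite substructure of $A$.

Similarly, an index structure $\mathcal I$ is *$\sigma$-indivisible* if there is a structure $\mathcal I'$ such that:

- $\mathcal I'$ realises the same quantifier-free types of finite tuples as $\mathcal I$;
- whenever $\mathcal I'$ is an increasing union of a sequence of subsets, one of them realises all these types.

Indiscernibles consist of finite tuples. A theory *collapses $\mathcal I$-indiscernibles to $\mathcal J$* if all of them are $\mathcal J$-indiscernible. It *collapses $\mathcal I$-indiscernibles* if each is indiscernible for some strict reduct of $\mathcal I$.

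Ramsey structures have the *modelling property* (Scow; see [MP]). That is, any $\mathcal I$-indexed family can be replaced by an $\mathcal I$-indiscernible one, retaining every formula that held on all index tuples of a given quantifier-free type.

### New results

Let $B=\Gamma\sqcup K$ be the disjoint union of the graph and the field. **When $K$ is finite, $B$ can be replaced by $\Gamma$ in all statements below**, since each interprets the other.

**Theorem 1.** *Let $\Gamma$ be infinite, separated and semi-ladder-free. Then $G=G_c(\Gamma,K)$ has class exactly $c$, and the following hold.*

*(a) $G$ and $B$ realise the same $\sigma$-indivisible patterns.*

*(b) Let $\mathcal I$ be a $\sigma$-indivisible Ramsey structure with reduct $\mathcal J$. Then $G$ collapses $\mathcal I$-indiscernibles (respectively, collapses them to $\mathcal J$) if and only if $B$ does.*

*(c) For every infinite $\lambda$, $G$ is $\lambda$-stable if and only if $B$ is.*

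**Corollary 2.** *Under these hypotheses, each of the following holds for $G$ if and only if it holds for $B$: stability, NIP$_k$, NFOP$_k$, simplicity, NTP$_1$, NTP$_2$, NATP, NCTP, NBTP, NSOP, NSOP$_n$ $(n\ge3)$, and NPM$^{(r)}$ $(r\ge2)$.*

This answers the question of [BPT] on higher class. To my knowledge, the transfers of NSOP, NSOP$_n$ $(n\ge4)$ and NPM$^{(r)}$ are new even for Mekler's original groups.

Neither the chain condition nor $\sigma$-indivisibility can be omitted.

**Theorem 3.**

*(a) For an infinite separated graph $\Gamma$, the group $G_c(\Gamma,K)$ is stable if and only if $B$ is stable and $\Gamma$ is semi-ladder-free.*

*(b) There are a nice graph $C$, an $\aleph_0$-categorical Ramsey structure $\mathcal I$ and a strict reduct $\mathcal J$ such that $C$ collapses $\mathcal I$-indiscernibles to $\mathcal J$ but $M(C)$ does not.*

*(c) There are a nice graph $C$ and a Ramsey structure $\mathcal I$ such that $C$ collapses $\mathcal I$-indiscernibles but $M(C)$ does not.*

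Thus both forms of [BPT, Theorem A] fail for arbitrary Ramsey structures. The step that fails is the lifting of indiscernibles to a transversal in [BPT, §4.2]. The index structures for their applications to NIP$_k$ and NFOP$_k$ are $\sigma$-indivisible (§6). I do not know whether the structure in (c) can be $\aleph_0$-categorical, and I do not treat $p\le c$.

**Method.** We interpret $G$ in a structure of tensors on $\Gamma$, and show that in a saturated model every small set lies in a freely generated substructure. The idea that such limits of graded algebras are free comes from Erman, Sam and Snowden [ESS]. The topology we use is of the kind studied by Pillay and Srour [PS]. Applying the pigeonhole principle to terms in the generators follows [CH] and [AK].

## 2. Two interpretations

A *positive formula* $\theta(x;y)$ is a positive Boolean combination of formulas $u=v$ and $u\sim v$ in the variables $x,y$. We allow $\top$ and $\bot$.

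The structure $\mathcal T$ consists of $B$ and sorts $T_1,\dots,T_c$, where $T_n$ is the space of finitely supported functions $\Gamma^n\to K$. Put $T_0=K$. Besides the language of $B$, it has:

- the vector space operations and the permutations of variables on each $T_n$;
- the products $(f\otimes g)(x,y)=f(x)g(y)$, in total degree at most $c$;
- the map $\Gamma\to T_1$ sending $a$ to its indicator function $\delta_a$;
- for each positive $\theta$, a predicate $P_\theta(t,b)$ saying that $t$ is supported in $\theta(\Gamma,b)$.

**Proposition 4.** *$G_c(\Gamma,K)$ is interpretable in $\mathcal T$.*

*Proof.* Let $\beta_n\in K[S_n]$ send $\delta_{a_1}\otimes\dots\otimes\delta_{a_n}$ to the left-normed commutator $[\delta_{a_1},\dots,\delta_{a_n}]$ in the tensor algebra. The degree $n$ part of the free Lie algebra is $\beta_nT_n$. For $n\ge2$, the degree $n$ part of the ideal of relations is the image under $\beta_n$ of the tensors supported in $\{x_1\sim x_2\}$. Both are definable, as is the bracket $s\otimes t-t\otimes s$. The group law is a Lie polynomial. ∎

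**Proposition 5.** *If $\Gamma$ is infinite and separated, then $G_c=G_c(\Gamma,K)$ has class $c$ and interprets $B$ with parameters.*

*Proof.* Let $L$ be the Lie algebra with the same presentation but no bound on the class. It embeds in its enveloping algebra. This is the algebra of the cancellative monoid generated by the vertices with $ab=ba$ for $a\sim b$.

Suppose $u\in L$ is non-zero and central. Take a word $w$ occurring in $u$, a letter $b$ of $w$, and a vertex $a\not\sim b$. From $ua^N=a^Nu$ we get $wa^N=a^Nw'$ for some word $w'$. Deleting all letters except $a,b$ gives an equation in a free monoid, which is false for $N>|w|$. So $L$ has trivial centre.

Hence every homogeneous part of $L$ is non-zero, and the centre of $L_c(\Gamma,K)$ is its degree $c$ part. Therefore $G_c/Z(G_c)\cong G_{c-1}$. So $G_c$ has class $c$ and interprets $G_2$. It thus interprets the abelian group $V=G_2/Z(G_2)=K^{(\Gamma)}$ with its commutator map into $Z(G_2)$. Here
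$$[x,y]=0\iff x_ay_b=x_by_a\ \text{ whenever }a\not\sim b .$$

Write $\perp$ for annihilators under this map. The space $\delta_a^\perp$ consists of the vectors supported in $\{v:v\sim a\}$. By separation, $\delta_a^{\perp\perp}=K\delta_a$. We claim that a non-zero $x$ lies in some $K\delta_a$ if and only if
$$\text{every }y\neq0\text{ with }x^\perp\subseteq x^{\perp\perp}+y^\perp\text{ satisfies }y^\perp=x^\perp. \tag{1}$$

Assume (1) and choose $a$ with $x_a\ne0$. For $z\in x^\perp$, the vector $z-(z_a/x_a)x$ commutes with $x$ and vanishes at $a$. It therefore vanishes at every $b\not\sim a$. So $x^\perp\subseteq Kx+\delta_a^\perp$. By (1), $x^\perp=\delta_a^\perp$, whence $x\in K\delta_a$.

Conversely, let $0\neq x\in K\delta_a$, and suppose $y_b\ne0$ for some $b\ne a$. Choose $v$ adjacent to $a$ with $v\not\sim b$. Then $\delta_v\in x^\perp$, but no $\delta_v+\lambda\delta_a$ commutes with $y$. So the inclusion in (1) forces $y\in K\delta_a$. This proves the claim.

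The lines $K\delta_a$ thus form a definable family, and commutation between them recovers $\Gamma$. Finally, fix $a\not\sim b$. Multiplication of $K$ is definable on $K\delta_a$, because $\lambda\mu=\nu$ if and only if some $y\in K\delta_b$ satisfies $[\delta_a,y]=[\mu\delta_a,\delta_b]$ and $[\lambda\delta_a,y]=[\nu\delta_a,\delta_b]$. ∎

## 3. Closed sets and independent tensors

In §§3–5, $\Gamma$ is infinite and semi-ladder-free. Let $\mathcal T^+$ be $\mathcal T$ with the evaluation maps $T_n\times\Gamma^n\to K$ added. We work in a large special model of $\mathrm{Th}(\mathcal T^+)$, so that it and its reducts are saturated and strongly homogeneous over small sets. We keep the names $\Gamma,K,B,T_n,\mathcal T$ for its sorts and reducts. Evaluation is used in proofs, but is **not** in the language of $\mathcal T$.

Elements of $T_n$ are still functions $\Gamma^n\to K$. We can fix some of their variables, or multiply them by the indicator function of a definable set, and remain in the sorts $T_m$. By saturation, any function on a small subset of a definable set $Z\subseteq\Gamma^n$ extends to an element of $T_n$ supported in $Z$. For a set $I$ of at most $c$ variables, $T_I$ denotes the corresponding space of functions on $\Gamma^I$.

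For any finite $I$, call a subset of $\Gamma^I$ *closed* if it is $\theta(\Gamma,b)$ for a positive $\theta$. Fibres of closed sets are closed.

**Lemma 6.** *These are the closed sets of a Noetherian topology on $\Gamma^I$. Products of irreducible closed sets are irreducible.*

*Proof.* Consider the basic sets $x_i=x_j$, $x_i\sim x_j$, $x_i=b$ and $x_i\sim b$. Every intersection of basic sets equals a finite subintersection. For the last kind, failure would give arbitrarily long semi-ladders; for the others it is clear. By Alexander's subbase lemma, every subspace is compact in the topology they generate. So this topology is Noetherian, and its closed sets are finite positive combinations of basic sets.

Suppose $X,Y$ are irreducible and $X\times Y\subseteq Z_1\cup Z_2$ with $Z_1,Z_2$ closed. The closed sets $\{y:X\times\{y\}\subseteq Z_i\}$ cover $Y$, so one of them contains $Y$. ∎

For every positive $\theta$ it follows that
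$$\text{there is no sequence }(u_m,b_m)_{m<\omega}\text{ with }\theta(u_j,b_m)\text{ for }j<m\text{ and }\neg\theta(u_m,b_m). \tag{2}$$
Otherwise the closed sets $\{y:\bigwedge_{j<m}\theta(u_j,y)\}$ would strictly decrease.

Let $D_I\subseteq T_I$ be the span of the products $fg$ with $f\in T_J$, $g\in T_{I\setminus J}$ and $\emptyset\ne J\subsetneq I$. In particular $D_I=0$ if $|I|=1$. For closed $Z\subseteq\Gamma^I$, let $T(Z)$ be the space of tensors supported in $Z$. For irreducible $Z$, put
$$N(Z)=\{d+t:\ d\in D_I,\ t\in T(Y)\text{ for some closed }Y\not\supseteq Z\}.$$
This is a subspace, by irreducibility. Let $Q(Z)=T(Z)/(T(Z)\cap N(Z))$.

Call $Z\subseteq\Gamma^n$, where $1\le n\le c$, *admissible* if it is closed, irreducible and has no constant coordinate. Let $W_Z$ be the group of permutations of $Z$ induced by coordinate permutations preserving $Z$. It acts on $T(Z)$ and $Q(Z)$. Its order divides $n!$, so $K[W_Z]$ is semisimple.

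We use the following result of Naslund [Na]. For $n\ge2$, the indicator function of the diagonal of $\{1,\dots,M\}^n$ is not a sum of fewer than $M$ products $f(x_J)g(x_{J^c})$, where the non-empty proper subset $J$ may vary between summands.

**Lemma 7.** *If $Z$ is admissible, then $Q(Z)$ contains a free $K[W_Z]$-module of any small rank.*

*Proof.* Let $\lambda$ be small and infinite. For each positive $\theta$ and finite $S\subseteq Z$, fix a set $Y_{\theta,S}=\theta(\Gamma,b)$ containing $S$ but not $Z$, if one exists. Choose $z_\alpha\in Z$ for $\alpha<\lambda$ recursively, so that $z_\alpha$:

- has trivial stabiliser in $W_Z$;
- shares no entry with an earlier $z_\beta$;
- lies in no $Y_{\theta,S}$ with $S\subseteq\{z_\beta:\beta<\alpha\}$.

Each step avoids a small family of closed sets not containing $Z$, which is possible by irreducibility and saturation. By the third condition and (2), a closed set not containing $Z$ contains only finitely many $z_\alpha$.

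Let $E$ be the set of all entries of the $z_\alpha$. Partition $\lambda$ into countably infinite sets $\Omega_\nu$, for $\nu<\lambda$. Choose $q_\nu\in T(Z)$ whose restriction to $E^n$ is the indicator function of $\{z_\alpha:\alpha\in\Omega_\nu\}$. We show that the $q_\nu$ are $K[W_Z]$-independent in $Q(Z)$.

Suppose a non-trivial combination $t=\sum r_\nu q_\nu$ equals $d+t'$, where $d\in D_{\{1,\dots,n\}}$, $t'\in T(Y)$ and $Y\not\supseteq Z$. After translating and scaling, some $r_\nu$ has coefficient $1$ at the identity. Enumerate $\{z_\alpha:\alpha\in\Omega_\nu\}\setminus Y$ as $u_0,u_1,\dots$. For $\bar m\in\omega^n$ put
$$u(\bar m)=\big((u_{m_1})_1,\dots,(u_{m_n})_n\big).$$
By the first two conditions, $t(u(\bar m))$ is $1$ if $\bar m$ is constant and $0$ otherwise.

By Ramsey's theorem, pass to a subsequence on which the truth of $u(\bar m)\in Y$ depends only on the order type of $\bar m$. We claim that no $u(\bar m)$ lies in $Y$.

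Otherwise choose such an $\bar m$ with the fewest distinct values. It is not constant, so let $v<v'$ be its two largest values. For $j,m\ge v$, let $u[j,m]$ be obtained from $u(\bar m)$ by replacing the index $v$ by $j$ and $v'$ by $m$. Then $u[j,m]\in Y$ for $j<m$, while $u[m,m]\notin Y$ by minimality. This contradicts (2) for the formula defining $Y$, with its variables repartitioned.

Thus $\bar m\mapsto d(u(\bar m))$ is the indicator function of the diagonal of $\omega^n$. For $n=1$ this contradicts $d=0$. For $n\ge2$ it contradicts Naslund's result. ∎

## 4. Free families

Consider an indexed family $\mathbf q=(Z_\alpha,q_\alpha)_\alpha$, with $Z_\alpha$ admissible and $q_\alpha\in T(Z_\alpha)$. A *letter* on a set of variables $I$ is one of the following.

- A function $\delta_a(x_i)$, when $I=\{i\}$. Its *carrier* is $\{a\}$.
- Some $q_\alpha$ with its variables renamed bijectively to $I$. Its *carrier* is the corresponding copy of $Z_\alpha$.

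Two renamings of $q_\alpha$ count as the same letter exactly when they induce the same map $Z_\alpha\to\Gamma^I$; they then give the same function. Letters from different $\alpha$ count as distinct.

A *monomial* on $I$ is a partition of $I$ with a letter on each block. Its value is the product of the letters. Its carrier is the product of their carriers, which is irreducible by Lemma 6.

Call $\mathbf q$ *free* if, for every irreducible closed $Z$, the letters with carrier $Z$ are linearly independent modulo $N(Z)$. The empty family is free. A family is free if and only if its finite subfamilies are.

Let $\langle\mathbf q\rangle$ be the substructure of $\mathcal T$ generated by $B$ and the $q_\alpha$. Its tensors are the linear combinations of monomials.

**Lemma 8.** *Let $\mathbf q$ be free. If a combination of distinct monomials with non-zero coefficients is supported in a closed set $Y$, then each of their carriers lies in $Y$. In particular, taking $Y=\emptyset$, monomials are linearly independent.*

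*Proof.* First consider distinct letters $u$ on a set $J$, with carriers $Z_u$. We claim:
$$\text{if }\textstyle\sum\lambda_uu+d\in T(Y)\text{ with }d\in D_J,\text{ then }Z_u\subseteq Y\text{ whenever }\lambda_u\ne0. \tag{3}$$
Otherwise take $Z$ maximal among the carriers $Z_u\not\subseteq Y$ with $\lambda_u\neq0$. Neither $Y$ nor any other carrier occurring in the sum contains $Z$. So $\sum_{Z_u=Z}\lambda_uu\in N(Z)$, contradicting freeness.

Now induct on the number of variables, the case of no variables being trivial. Delete all monomials whose carriers lie in $Y$, and suppose some remain. Let $J$ be a block of largest size among the remaining monomials. Write their sum as
$$\sum_u u\,f_u+h .$$
Here $u$ ranges over distinct letters on $J$, each $f_u$ is a combination of distinct monomials on $I\setminus J$, and $h$ collects the monomials in which $J$ is not a block.

By maximality, $J$ meets at least two blocks of each monomial of $h$. Hence $h(\cdot,y)\in D_J$ for every $y\in\Gamma^{I\setminus J}$. Applying (3) to the fibre of $Y$ over each $y$, we find that $f_u$ is supported in the closed set $\{y:Z_u\times\{y\}\subseteq Y\}$. By induction, this set contains the carrier of each monomial of $f_u$. So the monomials of $uf_u$ have carriers in $Y$, a contradiction. ∎

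**Lemma 9.** *Let $\mathbf q$ be a small free family.*

*(i) For every admissible $Z$, some pair $(Z,q)$ can be added to $\mathbf q$ preserving freeness.*

*(ii) Every tensor $t$ lies in $\langle\mathbf q'\rangle$ for some free $\mathbf q'$ obtained by adding finitely many pairs to $\mathbf q$.*

*Proof.* (i) The letters with carrier $Z$ span a submodule $F\subseteq Q(Z)$ of small dimension. Write $Q(Z)=F\oplus F'$. By Lemma 7 and semisimplicity, every simple $K[W_Z]$-module occurs infinitely often in $F'$. So every cyclic submodule of $F'$ lies in a free submodule of $F'$ of rank one.

Lift a generator of such a free submodule to $q\in T(Z)$, and add $(Z,q)$. Freeness holds at $Z$, hence at every renaming of $Z$. No other carrier acquires new letters. This proves (i). It also shows that we can make any given element of $T(Z)$ a combination of letters with carrier $Z$, modulo $N(Z)$.

(ii) We argue for all $\mathbf q$ at once. Use induction on the degree $n$, and then Noetherian induction on a closed set $Z$ with $t\in T(Z)$. The case $Z=\emptyset$ is trivial.

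If $Z=Z_1\cup Z_2$ with $Z_1,Z_2$ closed and proper, split $t$ into its restrictions to $Z_1$ and $Z\setminus Z_1$. If $x_i=a$ on $Z$, then $t=\delta_a(x_i)t'$ with $t'$ of lower degree. So we may suppose that $Z$ is admissible.

By the proof of (i), we may assume $t\in T(Z)\cap N(Z)$. Write $t=d+t'$ with $d\in D_{\{1,\dots,n\}}$, $t'\in T(Y)$ and $Y\not\supseteq Z$. By induction on degree, we may assume $d\in\langle\mathbf q\rangle$.

Since $d$ is supported in $Z\cup Y$, Lemma 8 and irreducibility put the carrier of each of its monomials in $Z$ or in $Y$. Thus $d=d_1+d_2$ with $d_1\in\langle\mathbf q\rangle\cap T(Z)$ and $d_2\in T(Y)$. Then
$$t-d_1=d_2+t'\in T(Z\cap Y).$$
As $Z\cap Y\subsetneq Z$, Noetherian induction finishes the proof. ∎

**Proposition 10.** *Let $g\in\mathrm{Aut}(B)$, and let $(Z_\alpha,q_\alpha)_\alpha$ and $(gZ_\alpha,q'_\alpha)_\alpha$ be small free families. Then $g\cup\{q_\alpha\mapsto q'_\alpha\}$ is elementary in $\mathcal T$.*

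*Proof.* The monomials of the two families correspond bijectively, with $\delta_a$ corresponding to $\delta_{ga}$. By Lemma 8 this gives a $g$-semilinear bijection $\langle\mathbf q\rangle\to\langle\mathbf q'\rangle$. It respects products, permutations and $\delta$. It respects each $P_\theta$, because Lemma 8 expresses $P_\theta$ in terms of carriers. So it is an isomorphism of substructures.

For fixed $g$, these isomorphisms form a back-and-forth system. Lemma 9(ii) captures any given tensor on one side, and Lemma 9(i) supplies matching pairs on the other. ∎

## 5. Coding, and the proof of Theorem 1

A *shape* $s$ consists of positive formulas $\theta_1,\dots,\theta_r$ and a finite tuple of $\mathcal T$-terms $\tau(v_1,\dots,v_r,w)$. Here $v_j$ is a tensor variable whose degree is the number of object variables of $\theta_j$, and $w$ is a tuple of $B$-variables. There are countably many shapes.

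A *code* of shape $s$ is a tuple $y=(b_1,e_1,\dots,b_r,e_r,w)$ from $B$ such that each $\theta_j(\Gamma,b_j)$ is admissible. The vertices $e_j$ serve only as labels. The codes of shape $s$ form a type-definable set in $B$, since irreducibility is expressed by one formula for each pair of positive formulas.

A family of codes $(y_i)$, each with a specified shape, *represents* a family of tuples $(a_i)$ from $\mathcal T$ if there is a free family
$$\big(\theta(\Gamma,b),\,q_{\theta,b,e}\big),$$
indexed by the set of triples $(\theta,b,e)$ occurring in the codes, such that each $a_i$ equals the value $\tau(q_{\theta_1,b_1,e_1},\dots,q_{\theta_r,b_r,e_r},w)$ prescribed by $y_i$. Representation passes to subfamilies, with repetitions allowed.

**Theorem 11 (Coding).**

1. *Every small family of finite tuples from $\mathcal T$ is represented by a family of codes.*
2. *Every small family of codes represents some family of tuples.*
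3. *For every $\mathcal T$-formula $\varphi(x_1,\dots,x_m)$ and shapes $s_1,\dots,s_m$ of matching sorts, there is a $B$-formula $\varphi^*$ such that*
$$\mathcal T\models\varphi(\bar a)\iff B\models\varphi^*(\bar y)$$
*whenever codes $\bar y$ of these shapes represent $\bar a$.*

*Proof.* For 1, iterate Lemma 9(ii) and give distinct labels to the members of the resulting free family. For 2, iterate Lemma 9(i).

For 3, first note that freeness of a finite family is type-definable in its tensors and the parameters of its carriers. Indeed, fix a list of renamings, a positive $\theta$ and an integer $R$. The following condition is first-order: if these are distinct letters with a common carrier $Z$, then no non-trivial combination of them differs from a sum of $R$ products by a tensor supported in some $\theta(\Gamma,b)\not\supseteq Z$.

There are finitely many patterns of equalities among the triples in $\bar y$. So, by saturation, "$\bar y$ represents $\bar a$" is type-definable. Hence the $B$-types of codes representing some solution of $\varphi$ form a closed set, and likewise for $\neg\varphi$. These two sets are disjoint, by homogeneity of $B$ and Proposition 10. By compactness a formula $\varphi^*$ separates them. ∎

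Given finitely many shapes, we can pad their codes to a common length and record the shape by the equality pattern of some extra vertices. Their codes then form a single type-definable set $\Pi$, and part 3 gives a single formula $\varphi^*$ for each $\varphi$.

**Proof of Theorem 1.** Say that an $\mathcal I$-indiscernible $(b_i)$ *refines* $(a_i)$ if
$$\mathrm{tp}(b_{\bar i})=\mathrm{tp}(b_{\bar j})\ \Longrightarrow\ \mathrm{tp}(a_{\bar i})=\mathrm{tp}(a_{\bar j}).$$
If $(b_i)$ is indiscernible for a reduct, then so is $(a_i)$.

An $\mathcal I$-indiscernible in an interpreted structure is refined by one in the interpreting structure: choose representatives, append the parameters, and apply the modelling property. Realising a pattern and failing $\lambda$-stability also pass to the interpreting structure. By Propositions 4 and 5, it therefore suffices to pass from $\mathcal T$ to $B$.

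(a) Suppose relations $R(\bar x,a_*)$ of $\mathcal T$ realise $(A,\Sigma)$ through a homomorphism $i\mapsto a_i$. We may assume that their domain is a full product of sorts: retract that product onto the domain, pull back the relations, and use that $\Sigma$ has no equality.

Represent the $a_i$ and $a_*$ by codes $y_i$ and $y_*$. Enumerate the shapes of the sort of the $a_i$. Let $A_n$ consist of those $i$ whose codes have one of the first $n$ shapes. Choose $n$ by $\sigma$-indivisibility, and let $\Pi$ be the set of codes of these shapes. With the relations $R^*(\bar y,y_*)$, the set $\Pi$ receives a homomorphism from every finite substructure of $A$. By compactness it receives one from $A$.

Moreover $\Pi\models\Sigma$. Indeed, any finite tuple $\bar y$ from $\Pi$, together with $y_*$, represents some $(\bar a',a'_*)$. By Theorem 11(3), $a'_*\equiv a_*$, so the relations $R(\bar x,a'_*)$ satisfy $\Sigma$. By the same part, $\bar y$ satisfies the same relations as $\bar a'$.

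Since $\Sigma$ is a single universal sentence, compactness gives a definable superset of $\Pi$ satisfying it. So $B$ realises the pattern.

(b) Let $(a_i)_{i\in\mathcal I}$ be indiscernible in $\mathcal T$, and let $\mathcal I'$ witness $\sigma$-indivisibility. By compactness, take an $\mathcal I'$-indexed family in which each quantifier-free type of indices gives the same type as in $(a_i)$. Represent it by codes.

For some finite set of shapes, the indices with these shapes realise all quantifier-free types realised in $\mathcal I$. By compactness there is a family $(y_i)_{i\in\mathcal I}$ in $B$ with
$$\varphi^*(y_{\bar i})\iff\varphi(a_{\bar i})\qquad\text{for all }\varphi,\bar i .$$
By the modelling property we can take it to be $\mathcal I$-indiscernible. It refines $(a_i)$, which proves both forms of (b).

(c) Suppose $\lambda^+$ tuples have distinct types over a set $S$ of size $\lambda$. Represent these tuples and the elements of $S$ together. The type of a tuple over $S$ is determined by its shape and the type of its code over the codes for $S$. There are countably many shapes, so $B$ is not $\lambda$-stable. ∎

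Separation was used only in Proposition 5. Tameness thus passes from $B$ to $G_c(\Gamma,K)$ for every infinite semi-ladder-free graph, including the edgeless graph, which gives the free groups.

## 6. Proof of Corollary 2

Stability follows from Theorem 1(c).

### Strict order properties

Take $A=(\omega_1,<)$. For SOP, let $\Sigma$ say that the relation is irreflexive and transitive. For SOP$_n$, let it forbid directed $n$-cycles. These patterns are $\sigma$-indivisible, since in any countable cover of $\omega_1$ some piece is infinite.

### NIP$_k$ and NFOP$_k$

NIP$_k$ is equivalent to the collapse of ordered $(k+1)$-uniform hypergraph indiscernibles to order indiscernibles [CPT]. NFOP$_k$ is equivalent to the collapse of $\mathcal H_k$-indiscernibles to the reduct without $R$ [AACT, Theorem 4.15]. Here $\mathcal H_k$ is the generic structure with ordered parts $P_1<\dots<P_{k+1}$, a linear order $<_k$ on $P_1\times\dots\times P_k$, and a relation $R$ recording a merge of $<_k$ with the order on $P_{k+1}$. Both index structures are Ramsey. We check $\sigma$-indivisibility.

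Let $U$ be a countable set. If $U^\omega=\bigcup A_n$, then by Baire's theorem some $A_n$ is dense in a basic open set $[\eta]$. Thus
$$\text{some }A_n\text{ contains, for every }u\in U,\text{ a point }x_u\text{ extending }\eta^\frown u. \tag{4}$$

If $U$ is the generic ordered hypergraph, order $U^\omega$ lexicographically. Declare a tuple an edge if it is an edge of $U$ at the first coordinate where it is not constant. Then $u\mapsto x_u$ is an embedding, as required.

For $\mathcal H_k$, let $U$ carry a linear order $<$ and a linear order $\prec$ on $U^k$, chosen to embed every finite structure of this kind. Define $H(U)$ as follows:

- $P_j=U\times\{j\}$, ordered by $<$ for $j\le k$;
- $P_{k+1}$ is ordered as the diagonal of $(U^k,\prec)$;
- $<_k$ is $\prec$, and $R(\bar x,w)$ means $\bar x\preceq(w,\dots,w)$.

Then $H(U)$ has the same finite substructures as $\mathcal H_k$. Extend both orders lexicographically to $U^\omega$, and suppose $H(U^\omega)$ is an increasing union of sets $A_n$. Applying (4) to the sets $\{x:(x,j)\in A_n\text{ for all }j\}$ embeds $H(U)$ in some $A_n$.

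### The remaining properties

A *configuration* is a set $X$ with a hereditary family of finite subsets called *consistent*, and a family of $r$-element subsets called *inconsistent*, for a fixed $r$. A theory *has* $X$ if some instances $\varphi(x,b_i)$, $i\in X$, are consistent and inconsistent as prescribed. A *morphism* of configurations is an injection preserving both families.

**Lemma 12.** *Suppose that $X$ satisfies the following two conditions.*

*(i) There is a configuration $\hat X$, each finite part of which has a morphism to $X$, such that whenever $\hat X$ is an increasing union of sets $X_n$, there is a morphism from $X$ to some $X_n$.*

*(ii) There is a family $\mathcal C_0\ni\emptyset$ of consistent sets such that, for all $C\in\mathcal C_0$ and finite $F\subseteq X$, some morphism $h:F\to X$ satisfies $C\cup h(C')\in\mathcal C_0$ for every consistent $C'\subseteq F$.*

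*Then having $X$ is equivalent to realising a $\sigma$-indivisible pattern.*

*Proof.* Let $A$ consist of the points of $\hat X$, together with the sets $S\subseteq\hat X$ all of whose finite subsets are consistent. Let $R(S,i)$ mean $i\in S$, and let $E$ hold of the inconsistent $r$-tuples. Let $\Sigma$ forbid $E(y_1,\dots,y_r)\wedge\bigwedge_jR(x,y_j)$. By (i) and compactness, realising $(A,\Sigma)$ is equivalent to having $X$.

Let $A=\bigcup A_n$ be an increasing union, and fix a morphism $g:X\to\hat X\cap A_m$. Call $C\subseteq X$ *$n$-covered* if $g(C)\subseteq S$ for some set $S\in A_n$. We claim that, for some $n$, every finite $F\subseteq X$ has a morphism to $X$ sending all its consistent subsets to $n$-covered sets.

Otherwise choose a counterexample $F_n$ for each $n$. Applying (ii) successively to these gives $\emptyset=C_0\subseteq C_1\subseteq\cdots$ in $\mathcal C_0$, with $C_{n+1}$ not $n$-covered. But the element $g(\bigcup C_n)$ of $A$ belongs to some $A_n$, a contradiction.

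For $n$ as in the claim, every finite substructure of $A$ maps homomorphically to $A_{\max(m,n)}$. ∎

It remains to check (i) and (ii). We use the definitions collected in [AK] and [Ki]. Except for CTP, we take $\mathcal C_0$ to be all consistent sets.

**TP$_2$.** Here $X=\omega\times\omega$. Sets meeting each row at most once are consistent, and pairs within a row are inconsistent. For (i), take $\hat X=\omega_1\times\omega_1$ and apply the pigeonhole principle twice. For (ii), move $F$ to unused rows.

**PM$^{(r)}$** (Bailetti's positive maximality). Here $X$ is the generic $r$-uniform hypergraph, with cliques consistent and non-edges inconsistent. Condition (i) follows from (4), and (ii) from the extension axioms.

**Tree properties.** Here $X=\omega^{<\omega}\setminus\{\emptyset\}$. Simplicity is the absence of TP.

| Property | Consistent | Inconsistent |
|---|---|---|
| TP | chains | pairs of siblings |
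| TP$_1$ | chains | incomparable pairs |
| ATP | antichains | comparable pairs |
| CTP (some $r$) | descending combs | $r$-element chains |
| BTP (some $r$) | left-leaning paths | $r$-element right-veering paths |

A descending comb is an antichain $\eta_0>_{\rm lex}\eta_1>_{\rm lex}\cdots$ whose consecutive meets strictly increase. In a left-leaning path, the node after $\nu^\frown m$ properly extends some $\nu^\frown j$ with $j\le m$. In a right-veering path, it extends or equals some $\nu^\frown j$ with $j>m$.

For (i), let $\hat X$ be the set of nodes of successor length in $\omega_1^{<\omega_1}$. A finite part maps to $X$ by keeping only the last coordinates and splitting coordinates of its nodes, and renumbering entries in order.

Given $\hat X=\bigcup X_n$, colour each node of $\omega_1^{<\omega_1}$ by some $n$ such that infinitely many of its immediate successors lie in $X_n$. Some colour $n$ is dense above some node. Otherwise we could build a countable chain whose union has no colour.

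Above that node, choose nodes $\rho_\nu$ of colour $n$ recursively. Let $g(\nu^\frown0),g(\nu^\frown1),\dots$ be immediate successors of $\rho_\nu$ in $X_n$, in increasing order, and choose $\rho_{\nu^\frown i}$ above $g(\nu^\frown i)$. The map $g$ preserves and reflects the tree order, and preserves the lexicographic order and siblings. For incomparable nodes, $g(\eta)\wedge g(\eta')=\rho_{\eta\wedge\eta'}$. So it is a morphism in all five cases.

For (ii), put $h(\eta)=\rho^\frown\eta$. For chains and left-leaning paths, $\rho$ is the last node of $C$. For antichains, $\rho$ is a node incomparable with all of $C$. If $C=\emptyset$, any $\rho$ works.

For CTP, let $\mathcal C_0$ consist of the combs that can be prolonged by a further node $\rho$, and put $h(i_1,\dots,i_m)=\rho^\frown(i_1,1,\dots,i_m,1)$. For a non-empty comb $C'$, the set $C\cup h(C')$ is a comb. It is prolonged by the node obtained from its last node by changing the final $1$ to $0$. ∎

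## 7. Proof of Theorem 3

### Part (a)

One direction is Theorem 1(c). Conversely, suppose $G_c(\Gamma,K)$ is stable. Then $B$ is stable by Proposition 5. A semi-ladder gives a strictly decreasing chain of centralisers $C_G(a_1,\dots,a_i)$. In a stable group such chains have bounded length [BS]. ∎

For example, take vertices $a_i,b_i$ $(i<\omega)$ and edges $a_ib_j$ for $i\ne j$. This graph is separated and $\omega$-stable, but all its groups are unstable.

### Part (b)

Order $\mathbb F_p$ by $0<1<\dots<p-1$. Order a space with basis $e_1,\dots,e_n$ by comparing the last coordinate at which two vectors differ. These ordered spaces form a Ramsey Fraïssé class [KPT, §6]. Let $\mathcal I$ be its limit, which is $\aleph_0$-categorical.

Write $x\approx y$ if $x=y=0$, or if $x,y$ have their last non-zero coordinate in the same place. For non-zero vectors this says that their non-zero multiples interleave, so $\approx$ is definable. Let $\mathcal J$ consist of all $\emptyset$-definable unary relations and all $\emptyset$-definable binary relations contained in $\approx$.

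Let $C$ be the two-way infinite path. It is nice and stable, and its types are determined by types of pairs. Let $(a_x)$ be $\mathcal I$-indiscernible in a model of $\mathrm{Th}(C)$. To prove $\mathcal J$-indiscernibility, it suffices to show that for non-zero $x\not\approx y$, the type of $(a_x,a_y)$ depends only on the last non-zero coefficients $\alpha,\beta$ of $x,y$.

Suppose $x$ ends in an earlier place than $y$. The $\mathcal I$-type of $(x,y)$ is then determined by $\alpha,\beta$ and the coefficient $\mu$ of $y$ at the place where $x$ ends. Call the resulting type $P_\mu=\mathrm{tp}(a_x,a_y)$. Define $P'_\mu$ symmetrically when $y$ ends earlier.

For $i,j\le n$, the vectors
$$x_i=\alpha e_i,\qquad y_j=\beta e_{n+1}+\mu(e_1+\dots+e_j)$$
give $P_\mu$ when $i\le j$ and $P_0$ when $i>j$. As $n$ is arbitrary, stability gives $P_\mu=P_0$. Likewise $P'_\mu=P'_0$. The vectors $x_i=\alpha e_{2i}$ and $y_j=\beta e_{2j+1}$ give $P_0=P'_0$. So $C$ collapses $\mathcal I$-indiscernibles to $\mathcal J$.

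The group $(\mathcal I,+)$ embeds in the centre of $M(C)$. By the modelling property, there is an $\mathcal I$-indiscernible injective homomorphism $x\mapsto a_x$ into a model of $\mathrm{Th}(M(C))$.

Take $\gamma\in\mathrm{Aut}(\mathcal I)$ with $\gamma e_1=e_2$. Using $\gamma$ on the $\approx$-class of $e_1$, its inverse on the class of $e_2$, and the identity elsewhere gives an automorphism of $\mathcal J$. It sends $(e_2,e_3,e_2+e_3)$ to $(e_1,e_3,e_2+e_3)$. Only the first triple satisfies $x+y=z$. So $\mathcal J$ is a strict reduct, and $(a_x)$ is not $\mathcal J$-indiscernible. ∎

### Part (c)

Let $P_n$ be the generic set with $n$ linear orders $<_1,\dots,<_n$; it is Ramsey [Bo]. Fix $o\in\prod_{n\ge1}P_n$, and let $\mathcal I$ consist of the sequences eventually equal to $o$. The *level* of a pair $x\ne y$ is the largest $n$ with $x_n\ne y_n$. Let $R_{n,j}(x,y)$ say that the level is $n$ and $x_n<_jy_n$.

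This structure is an increasing union of finitely iterated lexicographic products of the $P_n$, and their automorphisms extend by the identity. These products are homogeneous. They are Ramsey because extreme amenability is preserved by products and extensions [KPT]. So $\mathcal I$ is a homogeneous Ramsey structure.

Form $C$ from the vertex set $\mathbb Q$ by adding, for each $q<r$, a new path $q,\,u(q,r),\,v(q,r),\,r$ and a new pentagon through $u(q,r)$. This graph has girth $5$ and minimum degree $2$, so it is nice. It is interpretable in $(\mathbb Q,<)$, and it defines $\mathbb Q$, $<$ and $u$.

*The graph collapses.* By interpretability, it suffices to consider an $\mathcal I$-indiscernible $(a_x)$ of $k$-tuples in a dense linear order. On pairs of level $n$, each relation $a_x^i<a_y^{i'}$ is a Boolean function $F$ of the vector of $n$ signs comparing $x_n$ with $y_n$.

This function depends on at most one sign. Otherwise there are sign vectors $s,s'$ differing only at $j$, and $t,t'$ differing only at $j'\ne j$, with $F(s)=F(t)=1$ and $F(s')=F(t')=0$. In each coordinate $s,s'$ agree or $t,t'$ agree. So we can realise $s,s',t',t$ on pairs $(x,y),(x,w),(z,y),(z,w)$ of level $n$. This gives the contradiction
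$$a_w^{i'}\le a_x^i<a_y^{i'}\le a_z^i<a_w^{i'}.$$
For $n>k^2$, some $R_{n,j}$ is therefore irrelevant to all $k^2$ comparisons. Then $(a_x)$ is indiscernible for the reduct omitting $R_{n,j}$. This reduct is strict, since some permutation of $P_n$ preserves all the orders except $<_j$.

*The group does not collapse.* For $n\ge1$ and $0\le j\le n$, choose maps $f_{n,j}:\mathcal I\to\mathbb Q$ with values in disjoint intervals, arranged lexicographically in $(n,j)$. Require $f_{n,j}(x)$ to be an injective function of $(x_n,x_{n+1},\dots)$. For fixed later coordinates, require it to increase with $x_n$ in the order $<_j$, where $<_0$ means $<_1$. Put
$$S_x=\{u(f_{n,0}(x),f_{n,j}(x)):1\le j\le n<\omega\},\qquad g_x=1_{S_x}-1_{S_o}\in\mathbb F_p^{(C)}.$$
Let $x\mapsto h_x$ embed the linear order $\bigcup_nR_{n,1}$ in $\mathbb Q$.

If $(x,y)$ has level $n$, then $g_x-g_y$ has support $S_x\triangle S_y$, of size $n(n+1)$. The vertices $u(q,r)$ in this support with the two largest values of $q$ show which orders $<_j$ agree with $<_1$ on $x_n,y_n$. Comparing $h_x$ with $h_y$ then determines all the signs.

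Supports of bounded size are definable in $M(C)/Z(M(C))$, by the proof of Proposition 5. So each $R_{n,j}(x,y)$ is expressed by a group formula in representatives of $(g_x,h_x)$ and $(g_y,h_y)$. The modelling property gives an $\mathcal I$-indiscernible with the same property.

Suppose it is $\mathcal J$-indiscernible for a reduct $\mathcal J$. Then quantifier-free $\mathcal J$-formulas separate the types of pairs realised in $\mathcal I$. Given such a type $t$ of distinct points, choose a $\mathcal J$-formula $\chi$ true on $t$ and false on its converse.

As $\chi$ is defined from finitely many $R_{n,j}$, it is constant on pairs of sufficiently high level. So $\chi(x,y)\wedge\neg\chi(y,x)$ holds on $t$ and on only finitely many other types, which further $\mathcal J$-formulas exclude. Thus every such $t$, and hence every $R_{n,j}$, is definable in $\mathcal J$. The reduct is not strict. ∎
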